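\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Mo}{\mathscr{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}
\title{Non-linear noise excitation beyond linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\partial_x^2u+\lambda\sigma(u)\xi$ on an interval,
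with a Dirichlet or a Neumann boundary condition, where $\xi$ is space-time
white noise. The logarithm of the energy of $u$ is known to be of order
$\lambda^4$, as $\lambda\to\infty$, when $\inf_z|\sigma(z)/z|>0$. We drop that
hypothesis and find the leading term, with its constant, for Lipschitz
coefficients that vary regularly at infinity. For index one the answer is an
explicit variational formula, which involves the Lyapunov exponents of all real
orders $p\ge1$ of the linear equation. It shows that every excitation index in
$(0,4]$ occurs, and that growth of order $\exp\{c\lambda^4\}$ takes place
exactly when $|z/\sigma(z)|^{4/3}$ has bounded logarithmic means. For smaller
indices the energy grows polynomially, and we find it up to a bounded factor. An
example shows that the formula fails for general Lipschitz coefficients.
\end{abstract}

\section{Introduction}

We wish to understand how the non-linearity of a stochastic heat equation
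dictates its response to a large amount of noise. Fix $L>0$, and let $u$ solve
\begin{equation}\label{SHE}
 \frac{\partial}{\partial t}u_t(x)=\frac{\partial^2}{\partial x^2}u_t(x)
 +\lambda\sigma(u_t(x))\xi\qquad(0<x<L,\ t>0),
\end{equation}
with either the zero Dirichlet or the zero Neumann condition at both ends. Here
$\xi$ is space-time white noise, $\lambda>0$, and $\sigma$ is Lipschitz
continuous with $\sigma(0)=0$. The initial function $u_0\ge0$ is non-random,
continuous, and not identically zero. The solution is unique and non-negative
\cite{Walsh,DMP}. Its \emph{energy} is
$\En_t(\lambda):=\{\E\|u_t\|_{L^2[0,L]}^2\}^{1/2}$.

Three examples indicate what can happen. In the Dirichlet case our results imply
that, as $\lambda\to\infty$,
\begin{align*}
 \log\En_t(\lambda)&\sim\lambda^4t/16&&\text{if }\sigma(z)=z,\\
 \log\En_t(\lambda)&\sim\lambda^2\sqrt{3t}/8&&
   \text{if }\sigma(z)=z/[\log(\e+|z|)]^{1/4},\\
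 \En_t(\lambda)&\asymp\sqrt\lambda&&\text{if }\sigma(z)=z/(1+|z|).
\end{align*}
Thus a logarithmic change of $\sigma$ already alters the power of $\lambda$ in
the exponent.

The subject was opened by Khoshnevisan and Kim \cite{KK}. Let $\ell_\sigma$ and
$\mathrm L_\sigma$ be the infimum and the supremum of $|\sigma(z)/z|$. They
proved that, for the Dirichlet problem,
\begin{equation}\label{KK}
 (\tfrac12\ell_\sigma^2t+o(1))\lambda^2\le\log\En_t(\lambda)
 \le(8\mathrm L_\sigma^4t+o(1))\lambda^4,
\end{equation}
and that $\lambda^4$ is the right order for the Neumann problem if
$\ell_\sigma>0$ and $\inf u_0>0$. Foondun and Joseph \cite{FJ} showed that the
excitation index $\lim_{\lambda\to\infty}\log\log\En_t(\lambda)/\log\lambda$
equals $4$ for both problems when $\ell_\sigma>0$. For higher moments, other
operators, and other domains see Xie \cite{Xie}, Foondun, Liu, and Tian
\cite{FLT}, and Candil, Chen, and Lee \cite{CCL}. The lower bounds in these
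works rest on the condition $\ell_\sigma>0$. For sublinear $\sigma$, Chen and
Xia \cite{CX} have found upper bounds for the moments of the equation on $\R^d$,
which they do not expect to be sharp.

We replace the condition $\ell_\sigma>0$ by the following one:
\begin{equation}\label{ND}
 \sigma(z)\ne0\qquad\text{for all }z\ge\max u_0 .
\end{equation}
Nothing weaker will do. If $\sigma(z)=0$ for some $z\ge\max u_0$, then $u\le z$
by comparison, and the energy stays bounded.

Throughout, $q>1$ is a fixed real number and
\[
 \Mo_t(\lambda):=\E\int_0^Lu_t(x)^q\,\d x ,
\]
so that $\Mo_t=\En_t^2$ when $q=2$. For $p\ge1$ let
\begin{equation}\label{gamma}
 \gamma(p):=\frac{p(p^2-1)}{48}\quad\text{[Dirichlet]},\qquad
 \gamma(p):=\frac{p(p-1)(2p-1)}{24}\quad\text{[Neumann]},
\end{equation}
and define $\varrho:\R_+\to\R_+$ by $\gamma(1+\varrho(x))=x$. By a \emph{gauge}
we mean a bounded $C^1$ function $g:\R_+\to(0,\infty)$ such that $g'(h)/g(h)\to0$
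as $h\to\infty$. It need not be monotone or bounded away from zero. The function
$|\sigma|$ is regularly varying of index one at $+\infty$ if and only if
$|\sigma(z)|\sim zg(\log z)$ for some gauge $g$; see \cite[\S1.3]{BGT}. Given
$g$, we define
\begin{equation}\label{Lambda}\begin{split}
 K_\tau(H)&:=\sup_{\kappa\ge0}\left\{\int_0^H
   \varrho\left(\frac{\kappa}{g(h)^4}\right)\d h-\kappa\tau\right\},\\
 \Lambda(\tau)&:=\sup_{H\ge0}\{(q-1)H-K_\tau(H)\}\qquad(\tau>0).
\end{split}\end{equation}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $g$ be a gauge, $t>0$, and $c>1$. If \eqref{ND} holds and
$\liminf_{z\to\infty}|\sigma(z)|/(zg(\log z))\ge1$, then
\[
 \log\Mo_t(\lambda)\ge c^{-1}\Lambda(c^{-1}\lambda^4t)
 \qquad\text{for all large }\lambda .
\]
If $\limsup_{z\to\infty}|\sigma(z)|/(zg(\log z))\le1$, then
\[
 \log\Mo_t(\lambda)\le c\,\Lambda(c\lambda^4t)
 \qquad\text{for all large }\lambda .
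\]
\end{theorem}

When $|\sigma(z)|\sim zg(\log z)$, the two bounds say that
$\log\Mo_t(\lambda)=(1+o(1))\Lambda((1+o(1))\lambda^4t)$. A constant gauge
$g\equiv g_0$ has $\Lambda(\tau)=\gamma(q)g_0^4\tau$. This special case turns the
two sides of \eqref{KK} into $(\ell_\sigma^4t/16+o(1))\lambda^4$ and
$(\mathrm L_\sigma^4t/16+o(1))\lambda^4$. The next two consequences reach the
case $\ell_\sigma=0$.

\begin{corollary}\label{cor:mono}
Suppose that \eqref{ND} holds and $|\sigma(z)|\sim zg(\log z)$ for a
non-increasing gauge $g$. Then, as $\lambda\to\infty$,
\begin{equation}\label{mono}
 \log\Mo_t(\lambda)\sim\inf_{\kappa>0}\left\{\kappa\lambda^4t+\int_0^\infty
 \left[q-1-\varrho\left(\frac{\kappa}{g(h)^4}\right)\right]_+\d h\right\}.
\end{equation}
In particular, if $|\sigma(z)|\sim z/(\log z)^{\beta/4}$ with $\beta>0$, then
\begin{equation}\label{logpower}
 \log\Mo_t(\lambda)\sim(1+\beta)
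 \left(\frac1\beta\int_1^q\gamma(p)^{1/\beta}\,\d p\right)^{\beta/(1+\beta)}
 (\lambda^4t)^{1/(1+\beta)} .
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:crit}
Suppose that \eqref{ND} holds and $|\sigma(z)|\asymp zg(\log z)$ as
$z\to\infty$, for some gauge $g$. Then
$\liminf_{\lambda\to\infty}\lambda^{-4}\log\Mo_t(\lambda)>0$ if and only if
\[
 \int_{\max u_0}^Z\left|\frac{z}{\sigma(z)}\right|^{4/3}\frac{\d z}{z}
 =O(\log Z)\qquad\text{as }Z\to\infty .
\]
\end{corollary}

A Lipschitz function cannot have index greater than one. Therefore the following
theorem accounts for all of the remaining regularly varying coefficients.

\begin{theorem}\label{th:poly}
Suppose that \eqref{ND} holds and $|\sigma|$ is regularly varying at $+\infty$,
of index $\alpha\in(-\infty,1)$. Let
$m(\lambda)=\lambda^{1/(1-\alpha)+o(1)}$ be the largest solution of
$\lambda|\sigma(m)|=m$. Then for every $t>0$,
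\[
 \Mo_t(\lambda)\asymp m(\lambda)^{q-1}\qquad\text{as }\lambda\to\infty .
\]
\end{theorem}

If $|\sigma|$ is not regularly varying, then we obtain only the one-sided bounds
of Theorem \ref{th:main}. It is natural to ask whether \eqref{Lambda}, with
$g(h):=\e^{-h}|\sigma(\e^h)|$, gives the answer for every Lipschitz $\sigma$. We
show in Section \ref{sec:ex} that it does not.

The quantity $H+K_{\lambda^4t}(H)$ is the cost of raising the total mass of $u$
to $\e^H$ by time $t$. While a peak passes the height $\e^h$, it evolves like the
linear equation at noise level $\lambda g(h)$, tilted by a moment whose order
depends on $h$. The use of the mass and of rescaled peaks goes back to Mueller
\cite{Mueller} and Mueller and Sowers \cite{MS}. The first function in
\eqref{gamma} is the Lyapunov exponent of the linear equation on $\R$; it was
predicted by Kardar \cite{Kardar}, and established for real $p$ by Das and Tsai
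\cite{DT} and Ghosal and Lin \cite{GL}. At the integers, the second is a binding
energy of the half-line Bose gas \cite{DKLT}; Lin \cite{Lin} treats real $p$ for
a different boundary parameter. We need estimates that are uniform in $p$ and in
the length of the interval, and so we derive both functions afresh.

\section{The parabolic Anderson model on a long interval}\label{sec:PAM}

In this section $\ell\ge1$, and $J=[x_-,x_+]$ denotes $[-\ell/2,\ell/2]$ in the
Dirichlet case and $[0,\ell]$ in the Neumann case. We put $J_R:=J\cap[-R,R]$, and
write $|\cdot|_k$ and $\|\cdot\|_k$ for the norms of $L^k(J)$ and $L^k(\P)$.
Constants never depend on $\ell$. Let $P_t$ and $G_t(x,y)$ be the heat semigroup
and heat kernel of $J$. The method of images gives
\begin{equation}\label{kernel}
 G_t(x,y)\le C\bar G_t(x-y),\qquad
 \bar G_t(x):=\e^t(8\pi t)^{-1/2}\e^{-x^2/(8t)} .
\end{equation}

For $\theta\in(0,1]$ and a Lipschitz function $f$ with $f(0)=0$, let $v$ solve
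\begin{equation}\label{mild}
 v_t(x)=(P_tv_0)(x)+\theta\int_{(0,t)\times J}G_{t-s}(x,y)f(v_s(y))\,
 \xi(\d s\,\d y),
\end{equation}
where $v_0\ge0$ is bounded and measurable. We write $V$ in place of $v$ when
$f(z)=z$. We use freely the strong Markov property, and the comparison theorem
\cite{DMP}, by which $v$ is monotone in $v_0$. Define
\[
 M_t(v):=\int_Jv_t(x)\,\d x,\qquad
 \widehat M_t(v):=M_0(v)+\theta\int_{(0,t)\times J}f(v_s(y))\,\xi(\d s\,\d y).
\]
The mass $M(v)$ is a continuous supermartingale, and $M(v)\le\widehat M(v)$. In
the Neumann case the two are equal. In the Dirichlet case, test the equation
against concave functions that vanish on $\partial J$ and increase to one.

\begin{lemma}\label{lem:point}
If $|f(z)|\le|z|$, $k\ge2$, and $k\theta^2\le4$, then
$\|v_t(x)\|_k\le C\e^{Ct}(\bar G_t*v_0)(x)$ for a universal constant $C$.
\end{lemma}

\begin{proof}
We argue as in Chen and Dalang \cite{CD}. Let $\bar v_t:=\bar G_t*v_0$. By
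Minkowski's inequality and the formula for a product of Gaussian kernels,
\[
 \int\bar G_{t-s}(x-y)^2\bar v_s(y)^2\,\d y
 \le C\left(s^{-1/2}+(t-s)^{-1/2}\right)\bar v_t(x)^2 .
\]
Let $v^{(n)}$ be the Picard iterates, with $v^{(0)}:=0$, and let
$N_n:=\sup_{t,x}\e^{-At}\|v^{(n)}_t(x)\|_k^2/\bar v_t(x)^2$. The
Burkholder--Davis--Gundy inequality, whose constant is at most $2\sqrt k$, yields
$N_{n+1}\le C+CA^{-1/2}N_n$. It remains to take $A$ large.
\end{proof}

Next we construct approximate eigenfunctions for the linear equation. Fix $r>1$
with $r\theta^2\le2$, and set
\[
 \vartheta:=\theta^2/2,\qquad a:=(r-1)\vartheta\le1,\qquad
 \rho:=\theta^4\gamma(r)/r\le1 .
\]
Let $c_*:=1/2$ in the Dirichlet case and $c_*:=1$ in the Neumann case. Then
\begin{equation}\label{rho}
 \rho=\int_0^1\left\{a^2(y-c_*)^2+a\vartheta y(1-y)\right\}\d y .
\end{equation}
Let $B$ be a Brownian motion that is independent of $\xi$, write $\EB$ for the
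average over $B$, and define
\[
 \W(x):=\exp\left\{\sqrt\vartheta B_{x-x_-}-\tfrac12\vartheta(x-x_-)\right\},
 \qquad F_\pm(\varphi):=\EB\left[\left(\int_J\varphi\chi_\pm\W\right)^r\right].
\]
Here $\chi_+>0$ has logarithmic derivative $-a/2$ in the Dirichlet case and
$-a(1-x/\ell)$ in the Neumann case, and
\[
 \chi_-(x):=\e^{-c_*ax}\cos\left(\frac{\pi x}{2R}\right)\1_{J_R}(x)
 \qquad(4\le R\le\ell/4).
\]
The following lemma is related to the identity of Rains and of Emrah, Janjigian,
and Sepp\"al\"ainen \cite{EJS}. Gaussian integration by parts against $B$ was
used by Gu and Quastel \cite{GQ} to prove that Brownian motion is invariant for
the KPZ equation.

\begin{lemma}\label{lem:eigen}
Let $\rho_+:=\rho+1/\ell$ and $\rho_-:=\rho-3/R^2$. For all $T\ge0$,
\[
 \E F_+(V_T)\le\e^{r\rho_+T}F_+(V_0),\qquad
 \E F_-(V_T)\ge\e^{r\rho_-T}F_-(V_0).
\]
\end{lemma}

\begin{proof}
Write $\chi$ and $F$ for $\chi_\pm$ and $F_\pm$. Let $\varphi\ge0$ be smooth,
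satisfy the boundary condition, and have $(\varphi,\chi)>0$. Put
\[
 X:=\int_J\varphi\chi\W,\qquad y(x):=\frac1X\int_x^{x_+}\varphi\chi\W,\qquad
 \Psi(x):=\EB[\W(x)X^{r-1}].
\]
By the Cameron--Martin theorem, weighting by $\W(x)$ amounts to replacing
$\W(z)$ by $\W(z)\e^{\vartheta((x\wedge z)-x_-)}$. Let $X_x$ and $Y_x$ be what
$X$ and $Xy(x)$ become after this replacement. Then $\Psi(x)=\EB X_x^{r-1}$, and
\[
 \partial_xX_x=\vartheta Y_x,\qquad
 \partial_xY_x=\vartheta Y_x-(\varphi\chi\W)(x)\,\e^{\vartheta(x-x_-)} .
\]
Since $\max\W$ and $1/\min\W$ have all moments, we may differentiate twice and
undo the replacement. This gives
\begin{equation}\label{Psi}\begin{split}
 \Psi'&=a\EB[\W X^{r-1}y],\\
 \Psi''&=\EB\left[\W X^{r-1}\{a^2y^2+a\vartheta y(1-y)\}\right]
 -a\varphi\chi\EB[\W^2X^{r-2}].
\end{split}\end{equation}
In particular, $\Psi'(x_-)=a\Psi(x_-)$ and $\Psi'(x_+)=0$. Now consider
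\[
 \mathcal L(\varphi):=\int_J\varphi''\chi\Psi
 +a\EB\left[X^{r-2}|\varphi\chi\W|_2^2\right].
\]
Integrate by parts twice over the support of $\chi$. The last term of
\eqref{Psi} cancels the last term of $\mathcal L(\varphi)$. Because
$\varphi\chi\W\,\d x=-X\,\d y$, we are left with
\begin{equation}\label{generator}
 \mathcal L(\varphi)=\big[\varphi'\chi\Psi-\varphi(\chi\Psi)'\big]
 +\EB\left[X^r\int_0^1\{b'+(b+ay)^2+a\vartheta y(1-y)\}\,\d y\right].
\end{equation}
The first bracket is the boundary term and $b:=\chi'/\chi$. Both $b$ and $b'$ are
evaluated at $x=x(y)$, which is a non-increasing function of $y$.

Suppose that $\chi=\chi_+$. In the Dirichlet case the boundary term is
non-positive, and the integral equals $\rho$. In the Neumann case the boundary
term vanishes, $b'\le1/\ell$, and $b=-a\psi(y)$ for a non-decreasing $\psi$ with
values in $[0,1]$. By Chebyshev's integral inequality,
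$\int_0^1(y-\psi)^2\,\d y\le\frac13+\int_0^1(1-2y)\psi\,\d y\le\frac13$. In both
cases, \eqref{rho} shows that $\mathcal L\le\rho_+F_+$.

Suppose that $\chi=\chi_-$. The boundary term is non-negative at the zeros of the
cosine, and it vanishes at the Neumann endpoint $0$. We have $b=-c_*a+\psi$,
where $\psi$ is the logarithmic derivative of the cosine, and so
\[
 b'+(b+ay)^2=-\left(\frac{\pi}{2R}\right)^2+2a(y-c_*)\psi+a^2(y-c_*)^2 .
\]
The middle term has a non-negative integral. Indeed, $\psi$ is non-decreasing in
$y$, which settles the case $c_*=1/2$; and $\psi\le0$ when $c_*=1$. Hence
$\mathcal L\ge\rho_-F_-$.

Stop $V$ when $(V_s,\chi)\le\delta$ or $|V_s|_2\ge1/\delta$. Up to that time,
$(P_\eps V_s,\chi)\ge\delta/2$ for all small $\eps$. Apply It\^o's formula to the
$r$th power of the semimartingale $X=(P_\eps V_s,\chi\W)$, and average over $B$.
We find that $F(P_\eps V_s)$ has drift
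\[
 r\mathcal L(P_\eps V_s)+ra\EB\left[X^{r-2}
 \left(|V_sP_\eps(\chi\W)|_2^2-|\chi\W P_\eps V_s|_2^2\right)\right].
\]
The second term tends to zero boundedly as $\eps\downarrow0$. Thus the stopped
process $\e^{-r\rho_\pm s}F_\pm(V_s)$ is a supermartingale for the sign $+$ and a
submartingale for the sign $-$. Finally we let $\delta\downarrow0$, using
$\E\sup_{s\le T}|V_s|_2^r<\infty$. If $(V_s,\chi)$ reaches zero before time $T$,
then the stopped process ends at zero. This is harmless, since $F_-\ge0$, and
since $V$ vanishes forever once $(V_s,\chi_+)=0$.
\end{proof}

\begin{proposition}\label{pr:PAM}
Suppose that $M_0(V)=1$. Then
\begin{equation}\label{PAM:up}
 \|M_T(V)\|_r\le C(1+T)\e^{\rho T}\qquad(0\le T\le\ell).
\end{equation}
If also $V_0$ vanishes off $J_2$, and $4\le R\le\ell/4$, then
\begin{equation}\label{PAM:low}
 \left\|\int_{J_1}V_T\right\|_r\ge c_R\,\e^{(\rho-3/R^2)T}\qquad(T\ge1).
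\end{equation}
The constant $C$ is universal, and $c_R>0$ depends only on $R$.
\end{proposition}

\begin{proof}
Let $W_\pm(x):=\chi_\pm(x)\{\EB\W(x)^r\}^{1/r}=\chi_\pm(x)\e^{a(x-x_-)/2}$. For
every interval $Q\subset J$,
\begin{equation}\label{norm}
 \e^{-|Q|/2}\int_Q\varphi W_\pm\le F_\pm(\varphi)^{1/r}\le\int_J\varphi W_\pm .
\end{equation}
The first inequality follows by conditioning on the path of $\W$ up to the left
end of $Q$; the second is Minkowski's.

Since $\sup W_-\le C_R\inf_{J_2}W_-$, Lemma \ref{lem:eigen} and \eqref{norm} give
$\|\int_{J_R}V_{T-1}\|_r\ge c_R\e^{\rho_-(T-1)}$. Moreover,
$\E(\int_{J_1}V_T\mid\F_{T-1})\ge c_R\int_{J_R}V_{T-1}$, where $\F$ is the
filtration of the noise. This proves \eqref{PAM:low}.

Let $V^\varphi$ denote the solution that starts from $\varphi$. By reversing time
in the chaos expansion, we see that $(V_T^\varphi,\psi)$ and $(V_T^\psi,\varphi)$
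have the same law. Let $Q,Q'\subset J$ be unit intervals with centers $x,x'$.
Since $|(\log W_+)'|\le1/2$, Lemma \ref{lem:eigen} and \eqref{norm} give
\[
 \big\|(V_T^{\1_{Q'}},\1_Q)\big\|_r\le C\e^{\rho T}\,W_+(x')/W_+(x)
 \qquad(T\le\ell).
\]
The left side is symmetric in $(Q,Q')$, so it is at most $C\e^{\rho T}$. By Lemma
\ref{lem:point} it is also at most $C\e^{CT-|x-x'|}$. We sum over intervals $Q'$
that cover $J$, and obtain $\|(V_T^{1},\1_Q)\|_r\le C(1+T)\e^{\rho T}$. Lemma
\ref{lem:point}, applied conditionally over the last unit of time [or directly if
$T\le1$], now shows that $\sup_x\|V^1_T(x)\|_r\le C(1+T)\e^{\rho T}$. Since
$M_T(V)$ has the law of $(V_T^1,V_0)$, this proves \eqref{PAM:up}.
\end{proof}

In the rest of this section
\[
 \theta=p^{-1/2}\qquad\text{for some }p\ge1 .
\]
We call $f$ \emph{$\omega$-linear} if $|f(z)-z|^2\le\omega^2(z+z^{5/2})$ for all
$z\ge0$. No bound on the Lipschitz constant of $f$ is needed below.

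\begin{lemma}\label{lem:stable}
For every $T_0\ge1$ and $\eta\in(0,1)$ there exists $\omega\in(0,1)$ with the
following property. If $p\ge1$, $f$ is $\omega$-linear, and $v_0=V_0$ has mass
one, then for all $T\in[1,T_0]$,
\[
 \P\left\{|v_T-V_T|_2>1\ \text{ or }\
 \sup_{s\le T}|\widehat M_s(v)-\widehat M_s(V)|>1\right\}\le\eta^p .
\]
\end{lemma}

\begin{proof}
Let $k:=4p$, so that $k\theta^2=4$. The Burkholder--Davis--Gundy inequality holds
with a constant of order $\sqrt k$ in every $2$-smooth Banach space
\cite{Seidler}, in particular in $L^2(\R)$ and $L^4(\R)$. Combined with
Minkowski's inequality and \eqref{kernel}, it gives
\begin{equation}\label{BDG}
 \left\|\,\left|\theta\int_{(0,t)\times J}G_{t-s}(\cdot,y)\Phi_s(y)\,
 \xi(\d s\,\d y)\right|_i\,\right\|_k^2
 \le C\int_0^t(t-s)^{-1+1/i}\big\||\Phi_s|_2\big\|_k^2\,\d s
\end{equation}
for $i\in\{2,4\}$, $t\le T_0$, and predictable $\Phi$. Also,
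$|P_tv_0|_i^2\le Ct^{-1+1/i}$. Gronwall's lemma for singular kernels
\cite[Lemma 7.1.1]{Henry} yields $\||V_t|_2\|_k^2\le Ct^{-1/2}$, and therefore
\begin{equation}\label{Mhat}
 \Big\|\sup_{s\le T_0}\widehat M_s(V)\Big\|_k\le C_1=C_1(T_0).
\end{equation}

Fix $U>2$, and let $\zeta$ be the first time that $\widehat M(v)$ reaches $U$.
Constants may now depend on $T_0$ and $U$. For $s\le\zeta$, the Cauchy--Schwarz
inequality gives $\int v_s^{5/2}\le\sqrt U|v_s|_4^2$. Hence
\[
 |f(v_s)-v_s|_2^2\le C\omega^2(1+|v_s|_4^2),\qquad
 |f(v_s)|_2^2\le C(1+|v_s|_4^2).
\]
By \eqref{BDG} with $i=4$ and Gronwall's lemma,
$\|\1_{\{t\le\zeta\}}|v_t|_4\|_k^2\le Ct^{-3/4}$. By \eqref{BDG} with $i=2$, the
function $d(t):=\|\1_{\{t\le\zeta\}}|v_t-V_t|_2\|_k^2$ then satisfies
\[
 d(t)\le C\int_0^t(t-s)^{-1/2}\left(d(s)+\omega^2s^{-3/4}\right)\d s .
\]
Thus $d(t)\le C\omega^2t^{-1/4}$. It follows that
$\|\sup_{s\le T\wedge\zeta}|\widehat M_s(v)-\widehat M_s(V)|\,\|_k\le C\omega$.
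If this supremum is at most one and $\sup_{s\le T}\widehat M_s(V)<U-1$, then
$\zeta>T$. The probability in question is therefore at most
$(C_1/(U-1))^k+2(C\omega)^k$. We choose $U$ large, and then $\omega$ small.
\end{proof}

Define $j(p):=\gamma(p)/\gamma'(p)$. By writing $1/j$ as a sum over the three
roots of $\gamma$, we see that $j$ is increasing and
\begin{equation}\label{j}
 \frac{p-1}{3}\le j(p)\le\min\left\{p-1,\frac p3\right\}\qquad(p\ge1).
\end{equation}
The next result gives the price of multiplying the mass by about $\e^\Delta$.

\begin{proposition}\label{pr:step}
For every $\eps\in(0,1/2)$ there exist $\Delta\ge\eps^{-2}$, $\omega>0$, and
$\ell_0\ge8$ such that the following hold whenever $p\ge1+\eps$, $\ell\ge\ell_0$,
and $f$ is $\omega$-linear.
\begin{enumerate}
\item[\rm(a)] If $\int_{J_2}v_0\ge1$ and $T:=(1+\eps)\Delta p^2/\gamma'(p)$, then
\[
 \P\left\{\int_{J_1}v_T\ge\e^{\Delta+1}\right\}
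 \ge\exp\{-\Delta(p-j(p)+3\eps p)\}.
\]
\item[\rm(b)] If $M_0(v)=1$ and $\zeta$ is the first time that $M(v)$ reaches
$\e^{\Delta-1}$, then
\[
 \E\exp\{-\gamma(p)\zeta/p^2\}\le\exp\{-(1-\eps)p\Delta\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We show that each part holds for all large $\Delta$, provided that $\omega$ is
small and $\ell_0$ is large in terms of $\Delta$.

(a) By comparison we may assume that $v_0=V_0$ has mass one and vanishes off
$J_2$. Let $\psi(s):=\gamma(ps)/p^3$, $\nu:=\psi'(1)$, and $\eta:=\eps/72$. Then
$1/24\le\nu\le1/4$, $\nu T=(1+\eps)\Delta$, and $\eta T\le\eps\Delta/2$. Also,
$ps>1$ and $\psi''(s)\le1$ when $|s-1|\le\eta$. Put $X:=\int_{J_1}V_T$.
Proposition \ref{pr:PAM}, with $r=ps$ and $R$ arbitrarily large, shows that
\[
 \log\E X^{ps}=pT(\psi(s)+o(1))\qquad\text{as }\Delta\to\infty,
\]
uniformly in $p$, in $|s-1|\le\eta$, and in $\ell\ge T$. Let $\mathrm Q$ have
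density $X^p/\E X^p$ with respect to $\P$. Markov's inequality for
$X^{\pm\eta p}$ gives
\[
 \mathrm Q\{|\log X-\nu T|>\eta T\}\le2\e^{-pT(\eta^2/2+o(1))}\le\tfrac12 .
\]
Consequently, for large $\Delta$,
\[
 \P\{X\ge\e^{(1+\eps/2)\Delta}\}\ge\tfrac12\e^{-pT(\nu+\eta-\psi(1)+o(1))}
 \ge\e^{-\Delta(p-j(p)+2\eps p)},
\]
because $pT(\nu-\psi(1))=(1+\eps)\Delta(p-j(p))$. By Lemma \ref{lem:stable}, with
$T_0=36\Delta$, we can ensure that $|X-\int_{J_1}v_T|\le\sqrt2$ off an event of
probability at most $\e^{-3p\Delta}$. This proves (a).

(b) Here $r=p$, and $\rho=\gamma(p)/p^3$ lies between a constant $\rho_\eps>0$
and $1$. Let $T:=\lceil\Delta/\rho_\eps\rceil$ and $V_0:=v_0$. We apply
\eqref{Mhat} on successive unit time intervals, using linearity and the Markov
property, and then \eqref{PAM:up}. For integers $1\le n\le T\le\ell$ this gives
\[
 \Big\|\sup_{s\le n}\widehat M_s(V)\Big\|_p
 \le1+C\sum_{i<n}\|M_i(V)\|_p\le CT^2\e^{\rho n}.
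\]
Since $M(v)\le\widehat M(v)$, Markov's inequality and Lemma \ref{lem:stable},
with $\eta=\e^{-\Delta}$, yield
$\P\{\zeta\le n\}\le(CT^2\e^{\rho n-\Delta})^p$. Therefore,
\[
 \E\e^{-p\rho\zeta}\le\e^{-p\rho T}+\sum_{n=1}^T\e^{-p\rho(n-1)}\P\{\zeta\le n\}
 \le(CT^3\e^{-\Delta})^p .
\]
This proves (b), because $CT^3\le\e^{\eps\Delta}$ for large $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The law of $u$ depends only on the restriction of $|\sigma|$ to $\R_+$, since a
predictable sign can be absorbed into the noise. From now on we assume that
$\sigma\ge0$ on $\R_+$.

We first recall the moment comparison principle of Cox, Fleischmann, and Greven
\cite{CFG}, which was carried over to the equation on $\R$ by Joseph,
Khoshnevisan, and Mueller \cite{JKM}. It is not needed when
$\sigma(z)\sim zg(\log z)$.

\begin{lemma}\label{lem:comp}
$\Mo_t(\lambda)$ does not decrease if $\sigma$ is replaced by a larger Lipschitz
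function that vanishes at zero.
\end{lemma}

\begin{proof}
By approximation we may assume that $u_0$ is smooth and satisfies the boundary
condition. The finite-difference approximations of \eqref{SHE} converge to $u$ in
law \cite{Funaki,Gyongy}, and their moments are bounded uniformly in the mesh.
They have the form $\d U_i=(AU)_i\,\d t+C\sigma(U_i)\,\d B_i$, where the $B_i$
are independent and $\e^{tA}$ has non-negative entries.

Let $\mathcal C$ be the cone of continuous functions on $\R_+^N$, of polynomial
growth, whose second derivatives $\partial_i\partial_k$ are all non-negative in
the sense of distributions. It contains $\sum_iU_i^q$, and it is stable under
composition with $\e^{tA}$. The semigroup of a driftless one-dimensional
diffusion preserves monotonicity and convexity, and its action on a convex
function increases with the diffusion coefficient \cite{Hobson}. Hence, when it
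acts on one coordinate, it preserves $\mathcal C$ and is monotone in $\sigma$ on
$\mathcal C$. Trotter's product formula completes the proof.
\end{proof}

We replace $\sigma(z)$ by its minimum with $zg(\log_+z)$ for the first bound, and
by its maximum with $zg(\log_+z)$ for the second. Thus we may, and will, assume
that
\begin{equation}\label{equiv}
 \sigma(z)\sim zg(\log z)\qquad\text{as }z\to\infty .
\end{equation}

The function $x\mapsto\gamma(1+x)$ is a cubic that vanishes at zero and has
non-negative coefficients. It follows from this and \eqref{gamma} that $\varrho$
is concave, and that for $x\ge0$ and $c\ge1$,
\begin{equation}\label{varrho}
 \varrho(cx)\ge c^{1/3}\varrho(x),\qquad
 (12x)^{1/3}-1\le\varrho(x)\le\min\{24x,(48x)^{1/3}\}.
\end{equation}
Let us write $A_H(\kappa):=\int_0^H\varrho(\kappa/g(h)^4)\,\d h$ and
$I_\tau(H):=H+K_\tau(H)$.

\begin{lemma}\label{lem:var}
The function $\Lambda$ is non-decreasing, and $\Lambda(\tau)/\log\tau\to\infty$
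as $\tau\to\infty$. For every $c>1$ there exists $\delta>0$ such that for all
$\tau>0$,
\[
 \sup_H\{qH-(1+\delta)I_\tau(H)\}\ge c^{-1}\Lambda(\tau/c),\qquad
 \sup_H\{qH-(1-\delta)I_\tau(H)\}\le c\Lambda(c\tau).
\]
\end{lemma}

\begin{proof}
Monotonicity is clear. By \eqref{varrho}, $K_\tau(H)=0$ if
$24\int_0^Hg^{-4}\le\tau$. Since $g(h)=\e^{-o(h)}$, this gives the growth of
$\Lambda$. Next,
$A_H(c^{3/2}\kappa)-c^{3/2}\kappa\tau\ge\sqrt c\,(A_H(\kappa)-c\kappa\tau)$, and
so $K_\tau\ge\sqrt cK_{c\tau}\ge0$. Let $d_\pm:=1\mp\delta/(q-1)$. Then
\[
 qH-(1\pm\delta)I_\tau(H)
 =d_\pm\left\{(q-1)H-\frac{1\pm\delta}{d_\pm}K_\tau(H)\right\},
\]
and both inequalities follow when $\delta$ is small.
\end{proof}

Both bounds of the theorem use the same sequence of scales, which we now
describe. Fix $t>0$ and $\eps\in(0,1/2)$, and take $\Delta$, $\omega$, and
$\ell_0$ from Proposition \ref{pr:step}. Below, the constants $C$ and $c_i$ may
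depend on everything except $\lambda\ge2$ and $H$. Let $\tau:=\lambda^4t$ and
$I:=I_\tau(H)$, and let $\kappa_*$ attain the supremum that defines $K_\tau(H)$.
Put
\[
 \kappa:=\kappa_*+\frac{\eps H}{\tau},\qquad
 p(h):=1+\max\left\{\eps,\varrho\left(\frac{\kappa}{g(h)^4}\right)\right\},\qquad
 w(h):=\frac{1}{\lambda^2g(h)^2p(h)} .
\]

\begin{lemma}\label{lem:profile}
We have $\eps I\le\kappa\tau\le I$ and
\[
 (1-\eps)I+\kappa\tau\le\int_0^Hp\le3I,\qquad
 \int_0^H(p-j(p))\le(1+2\eps)I,\qquad
 \int_0^H\frac{1}{g^4\gamma'(p)}\le\tau .
\]
\end{lemma}

\begin{proof}
Let $p_*:=1+\varrho(\kappa_*/g^4)\le p$. The first-order conditions at $\kappa_*$
read $\int_0^H1/(g^4\gamma'(p_*))\le\tau$ and $\kappa_*\tau=\int_0^Hj(p_*)$. They
hold also if $\kappa_*=0$. Since $\int_0^Hp_*=I+\kappa_*\tau$, \eqref{j} gives
$K_\tau(H)/2\le\kappa_*\tau\le I/2$, whence the first claim. The maximality of
$\kappa_*$ gives $A_H(\kappa)\le A_H(\kappa_*)+\eps H$. Therefore,
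\[
 I+\kappa_*\tau\le\int_0^Hp\le I+\kappa_*\tau+2\eps H .
\]
The other claims follow, because $j$ and $\gamma'$ are increasing.
\end{proof}

Given $h_0>0$, define
\[
 h_k:=h_0+k\Delta,\quad p_k:=p(h_k),\quad w_k:=w(h_k),\quad m_k:=\e^{h_k}w_k,
 \quad f_k(z):=\frac{\sigma(\e^{h_k}z)}{\e^{h_k}g(h_k)},
\]
and let $n$ be the integer with $h_n\le H<h_{n+1}$.

\begin{lemma}\label{lem:scales}
There exist $h_0$ and $H_0>h_0+\Delta$ such that the following hold for all
$\lambda\ge2$, $H\ge H_0$, and $k\ge0$.
\begin{enumerate}
\item[\rm(i)] $f_k$ is $\omega$-linear.
\item[\rm(ii)] Each of $p$, $w$, $g^4\gamma'(p)$, and $p-j(p)$ varies by a factor
of at most $1+\eps$ on $[h_k,h_{k+1}]$. In particular,
$\e^{\Delta-1}\le m_{k+1}/m_k\le\e^{\Delta+1}$.
\item[\rm(iii)] On $[h_0,H]$ we have $p\le\eps I/\Delta$ and
$w\le\min\{1,L/\ell_0\}$.
\item[\rm(iv)] $1/w_k\le C\lambda^2(1+\kappa^{1/3})$ and $w_0\le Cw_k$.
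\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for large $h_0$, by \eqref{equiv} and the uniform convergence
theorem \cite[Theorem 1.5.2]{BGT}. We apply the latter to the locally bounded
function $\sigma(z)/z^{1/2}$ for ratios in $(0,1]$, and to $\sigma(z)/z^{5/4}$
for ratios in $[1,\infty)$.

Next, $|p'|\le4j(p)|g'/g|$ almost everywhere. By \eqref{gamma} and \eqref{j}, the
logarithmic derivatives of the functions in (ii) are therefore bounded by a
universal multiple of $|g'/g|$. Given $D$, we can choose $h_0$ so that they are
at most $1/D$ in absolute value on $[h_0,\infty)$. This gives (ii) for large $D$.
If $H\ge H_0:=h_0+D$, then it also gives $p\le(\e/D)\int_0^Hp\le9I/D$ on
$[h_0,H]$. Since $\kappa\le g^4\gamma(p)\le g^4p^3$, we have
$w^2\le pt/(\kappa\tau)\le9t/(\eps D)$ there. Thus (iii) holds for large $D$.

Finally, \eqref{varrho} and the boundedness of $g$ show that
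$g^2p\le C(1+\kappa^{1/3})$ everywhere, and that
$g(h_0)^2p_0\ge(1+\kappa^{1/3})/C$. This is (iv).
\end{proof}

Let $x_0:=L/2$ in the Dirichlet case and $x_0:=0$ in the Neumann case. For a
stopping time $S$, the field
\begin{equation}\label{rescale}
 v_s(y):=\e^{-h_k}u_{S+w_k^2s}(x_0+w_ky)
\end{equation}
solves \eqref{mild} on $\{S<\infty\}$, with $\theta=p_k^{-1/2}$, $f=f_k$,
$\ell=L/w_k$, and a new white noise. One unit of mass for $v$ is $m_k$ units for
$u$. By Lemma \ref{lem:scales}, Proposition \ref{pr:step} applies to $v$ for
every $k\le n$.

We need one more piece of notation. Let $\phi(x):=\sin(\pi x/L)$ and
$\mu:=(\pi/L)^2$ in the Dirichlet case, and let $\phi:=1$ and $\mu:=0$ in the
Neumann case. As in \cite{KK}, we use the martingale
\begin{equation}\label{N}
 N_s:=\e^{\mu s}(u_s,\phi),\qquad
 \d\langle N\rangle_s=\lambda^2\e^{2\mu s}(\sigma(u_s)^2,\phi^2)\,\d s .
\end{equation}
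Under \eqref{ND} there exists $z_0\in(0,\max u_0)$ such that $\sigma>0$ on
$[z_0,\infty)$. Because $\E u_s$ solves the heat equation, Jensen's inequality
shows that for every $s_0>0$,
\begin{equation}\label{excess}
 \inf_{\lambda>0}\E\int_0^{s_0}\big((u_s-z_0)_+,\phi^2\big)\,\d s>0 .
\end{equation}

\begin{proof}[Proof of the first bound in Theorem \ref{th:main}]
We begin by producing a peak at $x_0$. Let $s_0:=\eps t$, and let $\zeta$ be the
first time that $N$ reaches a large constant $U$. Since
$\sigma(z)^2\ge c_1(z-z_0)_+$ and $\E\langle N\rangle_\zeta\le U^2$,
\[
 \E\int_0^{s_0}\big((u_s-z_0)_+,\phi^2\big)\,\d s
 \le\frac{U^2}{c_1\lambda^2}+\E\int_{s_0\wedge\zeta}^{s_0}N_s\,\d s
 \le\frac{U^2}{c_1\lambda^2}+s_0U\,\P\{\zeta\le s_0\}.
\]
By \eqref{excess}, $\P\{\zeta\le s_0\}\ge c_2/U$ for all large $\lambda$.

Let $\underline w:=\min_{k\le n}w_k\le L/8$, and let $X$ be the mass of
$u_{2s_0}$ within distance $\underline w$ of $x_0$. For times in $[s_0,2s_0]$ and
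$|x-x_0|\le L/4$, the heat kernel of $[0,L]$ at $(x,y)$ is at least $c_3\phi(y)$.
Hence $\E(X\mid\F_\zeta)\ge c_4U\underline w$ on $\{\zeta\le s_0\}$, with $c_4$
independent of $U$. By Lemma \ref{lem:scales}(iv) we can fix $U$, independently
of $\lambda$ and $H$, so that $c_4U\underline w\ge2m_0$. Then
\begin{equation}\label{seed}
 \E(X;\,X\ge m_0)\ge m_0\P\{\zeta\le s_0\}\ge c_5m_0 .
\end{equation}

Say that $u$ is \emph{at level $k$} if it has mass at least $m_k$ within distance
$2w_k$ of $x_0$. Put $\pi_k:=\exp\{-\Delta(p_k-j(p_k)+3\eps p_k)\}$, and suppose
that $u$ is at level $k<n$. By \eqref{rescale}, Proposition \ref{pr:step}(a), and
Lemma \ref{lem:scales}(ii), with conditional probability at least $\pi_k$ it is
at level $k+1$ after the further time
\[
 t_k:=\frac{(1+\eps)\Delta}{\lambda^4g(h_k)^4\gamma'(p_k)} .
\]
Lemmas \ref{lem:profile} and \ref{lem:scales}(ii) show that
\[
 \sum_{k<n}t_k\le(1+\eps)^2t,\qquad
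 \Pi:=\prod_{k<n}\pi_k\ge\e^{-(1+18\eps)I}.
\]
Let $t':=(1+5\eps)t$, so that $t'\ge2s_0+\sum_{k<n}t_k$. We claim that
\begin{equation}\label{claim}
 \E(N_{t'}^q\mid\F_{2s_0})\ge c_6m_n^q\,\Pi\,X/m_0
 \qquad\text{on }\{X\ge m_0\}.
\end{equation}
By \eqref{j}, $1/\pi_i\ge\e^{(1+3\eps)\Delta}\ge m_{i+1}/m_i$. Therefore
$\prod_{k\le i<n}\pi_i\ge\Pi m_k/m_0$ for $0\le k\le n$. If $m_k\le X<m_{k+1}$
with $k<n$, then $u$ is at level $k$ at time $2s_0$. It reaches level $n$ by time
$t'$ with conditional probability at least $\e^{-\Delta-1}\Pi X/m_0$. At that
moment $N\ge m_n/2$, and \eqref{claim} follows because $N^q$ is a submartingale.
If $X\ge m_n$, then
\[
 (2N_{2s_0})^q\ge X^q\ge m_n^qX/m_n\ge m_n^q\,\Pi\,X/m_0,
\]
and \eqref{claim} follows again.

Now $m_n\ge\e^H/(C\lambda^2I)$, by Lemma \ref{lem:scales}(iv) and the bound
$\kappa\tau\le I$. Also, $\Mo_{t'}(\lambda)\ge c_7\E N_{t'}^q$. We combine
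\eqref{seed} and \eqref{claim} and find that, for all large $\lambda$ and all
$H\ge H_0$,
\[
 \log\Mo_{t'}(\lambda)\ge qH-(1+19\eps)I_\tau(H)-C\log\lambda .
\]
This holds for $H<H_0$ too, because $\E N_{t'}^q\ge N_0^q$. Take the supremum
over $H$ and apply Lemma \ref{lem:var}. The first bound follows at time $t'$,
since $t'>0$ is arbitrary and $\eps$ can be as small as we wish.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem \ref{th:main}]
Let $M_s:=\int_0^Lu_s(x)\,\d x$ and $H\ge H_0$. Let $k_0$ be the least $k$ with
$m_k\ge M_0$, and let $\zeta_k$ be the first time that $M\ge m_k$. We claim that
for $k_0\le k<n$, on $\{\zeta_k<\infty\}$,
\begin{equation}\label{Laplace}
 \E\left(\e^{-\kappa\lambda^4(\zeta_{k+1}-\zeta_k)}\,\Big|\,\F_{\zeta_k}\right)
 \le\e^{-(1-\eps)p_k\Delta}.
\end{equation}
If $p_k>1+\eps$, then $\kappa\lambda^4w_k^2=\gamma(p_k)/p_k^2$, and
\eqref{Laplace} follows from Proposition \ref{pr:step}(b) and \eqref{rescale}.
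If $p_k=1+\eps$, then we use the fact that $M$ is a supermartingale. The left
side is at most $m_k/m_{k+1}\le\e^{1-\Delta}$, and this suffices because
$\Delta\ge\eps^{-2}$.

By \eqref{Laplace} and Lemma \ref{lem:scales}(ii) and (iii),
\[
 \log\P\Big\{\sup_{s\le t}M_s\ge\e^H\Big\}
 \le\kappa\tau-(1-\eps)\sum_{k_0\le k<n}p_k\Delta
 \le\kappa\tau-(1-2\eps)\int_0^Hp+\eps I+\int_0^{h_{k_0}}p .
\]
This is valid also when the sum is empty. Lemma \ref{lem:scales}(iv) shows that
$\e^{h_{k_0}}\le C\lambda^2(1+\kappa^{1/3})$. Moreover,
$p(h)\le2+C\kappa^{1/3}\e^{h/2}$ and $\kappa\le CI/\lambda^4$. Consequently,
\[
 \int_0^{h_{k_0}}p\le2h_{k_0}+C\lambda(\kappa^{1/3}+\kappa^{1/2})
 \le C\log\lambda+C\sqrt I .
\]
Lemma \ref{lem:profile} now yields
\[
 \P\Big\{\sup_{s\le t}M_s\ge\e^H\Big\}\le\lambda^C\e^{-(1-9\eps)I_\tau(H)}
 \qquad(H\ge H_0).
\]
We multiply by $\e^{q(H+1)}$ and sum over integers $H$. Since $I_\tau(H)\ge H$,
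\[
 \log\E\sup_{s\le t}M_s^q\le C\log\lambda+\sup_H\{qH-(1-10\eps)I_\tau(H)\}.
\]
Finally, rescale space by $w=c_8\lambda^{-2}$ and time by $w^2$, where $c_8$ is
so small that Lemma \ref{lem:point} applies with $k=\max\{q,2\}$. We use that
lemma conditionally on $\F_{t-w^2}$, and obtain
$\Mo_t(\lambda)\le C\lambda^{2q}\E M_{t-w^2}^q$ for large $\lambda$. Lemma
\ref{lem:var} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
When $g$ is non-increasing, $(q-1)H-A_H(\kappa)+\kappa\tau$ is concave in $H$. It
is also continuous, convex in $\kappa$, and tends to infinity with $\kappa$. By
the minimax theorem \cite[Theorem 37.3]{Rock}, $\Lambda(\lambda^4t)$ equals the
right side of \eqref{mono}. In particular $\Lambda(c\tau)\le c\Lambda(\tau)$ for
$c\ge1$, and \eqref{mono} follows from Theorem \ref{th:main}. For
$g(h)=(1+h)^{-\beta/4}$, the integral in \eqref{mono} equals
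\[
 \int_1^q\left[(\gamma(p)/\kappa)^{1/\beta}-1\right]_+\d p
 =\kappa^{-1/\beta}\int_1^q\gamma(p)^{1/\beta}\,\d p+O(1),
\]
uniformly in $\kappa$. We minimize over $\kappa$ to obtain \eqref{logpower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Let $\Sigma(H):=\int_0^Hg^{-4/3}$. Theorem \ref{th:main} applies to constant
multiples of $g$. Thus it suffices to prove, for every gauge, that
$\liminf_{\tau\to\infty}\Lambda(\tau)/\tau>0$ if and only if $\Sigma(H)=O(H)$. We
insert \eqref{varrho} into \eqref{Lambda} and optimize over $\kappa$, to find
that
\begin{equation}\label{Sigma}
 K_\tau(H)\le C\,\Sigma(H)^{3/2}\tau^{-1/2},\qquad
 I_\tau(H)\ge C^{-1}\Sigma(H)^{3/2}\tau^{-1/2},
\end{equation}
with a universal $C$. If $\Sigma(H)=O(H)$, then we take $H=\delta\tau$ with
$\delta$ small in \eqref{Lambda}. Conversely, suppose that
$\Lambda(\tau)>\delta\tau$ for all large $\tau$. For each such $\tau$ there
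exists $H\ge\delta\tau/q$ with $\Sigma(H)^{3/2}\le CH\sqrt\tau$. Since
$H\le C\Sigma(H)$, it follows that $\Sigma(\delta\tau/q)\le\Sigma(H)\le C\tau$.
\end{proof}

\section{Proof of Theorem \ref{th:poly}}

Write $m:=m(\lambda)$, which tends to infinity with $\lambda$. The field $v:=u/m$
solves $\partial_tv=\partial_x^2v+f(v)\xi$ on $[0,L]$, where
$f(z):=\sigma(mz)/\sigma(m)$. Its mass satisfies
\begin{equation}\label{smallmass}
 \E\int_0^Lv_s(x)\,\d x\le C/m\qquad(s\ge0).
\end{equation}
Fix $\eta>0$ with $\eta<\min\{1/2,\,q-1,\,2-2\alpha\}$. Potter's bounds
\cite[Theorem 1.5.6]{BGT} show that for every $U\ge1$ and all large $\lambda$,
\begin{equation}\label{Potter}
 f(z)\le Cz\quad(z\ge1),\qquad
 f(z)^2\ge c_Uz^{2-\eta}\quad(z_0/m\le z\le U).
\end{equation}
We have to prove that $\E\int v_t^q\asymp1/m$. Although $f$ can be very large on
$(0,1)$, the following lemma shows that this cannot push $v$ far above one.

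\begin{lemma}\label{lem:max}
Let $Y$ be the stochastic convolution of $f(v)\1_{\{v>1\}}\xi$ with the heat
kernel of $[0,L]$, and let $Y_t^*:=\sup_{s\le t}\sup_x|Y_s(x)|$. If $v_0\le1/2$,
then almost surely $v_t(x)\le1+2Y_t^*$ for all $t$ and $x$.
\end{lemma}

\begin{proof}
The open set $O:=\{v>1\}$ stays away from time zero, and from the lateral
boundary in the Dirichlet case. In the Neumann case we extend all fields evenly
and periodically. For a test function $\varphi$, the stochastic integral of
$\varphi f(v)\1_{\{v\le1\}}$ vanishes almost surely on the event that
$\mathrm{supp}\,\varphi\subset O$, because its quadratic variation does. By using
a countable dense family of test functions, we see that $v-Y$ solves the heat
equation in $O$ weakly, and hence classically. On $\partial O$ we have $v=1$. The
maximum principle gives $v-Y\le1+Y_t^*$ in $O$ up to time $t$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:poly}]
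Fix $k>\max\{6,q\}$. By Lemma \ref{lem:max}, $v_s\le4Y_s^*$ wherever $v_s>2$.
Hence
\begin{equation}\label{split}
 v_s(x)^r\le2^kv_s(x)+(4Y_s^*)^k\qquad(1\le r\le k).
\end{equation}
Since $k>6$, the factorization method \cite{DPZ} gives, for $T\le t$,
\[
 \E(Y_T^*)^k\le C\int_0^T\E\int_0^Lf(v_s)^k\1_{\{v_s>1\}}\,\d x\,\d s
 \le\frac Cm+C\int_0^T\E(Y_s^*)^k\,\d s .
\]
In the second step we used \eqref{smallmass}--\eqref{split}. By Gronwall's lemma,
$\E(Y_t^*)^k\le C/m$. We return to \eqref{split} and conclude that
\begin{equation}\label{poly:up}
 \sup_{s\le t}\E\int_0^Lv_s(x)^r\,\d x\le C/m\qquad(1\le r\le k).
\end{equation}
The case $r=q$ is the upper bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:poly}]
Let $Z_s:=\int_0^L\phi v_s\1_{\{z_0/m<v_s\le U\}}\,\d x$. By \eqref{poly:up} with
$r=2$,
\[
 m\,\E Z_s\ge\E\big((u_s-z_0)_+,\phi^2\big)-C/U .
\]
Thanks to \eqref{excess}, we can fix $U$ so that $\int_0^t\E Z_s\,\d s\ge c_1/m$.
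Because $\phi^{-\eta/(1-\eta)}$ is integrable, \eqref{Potter} and H\"older's
inequality give $(f(v_s)^2,\phi^2)\ge c_2Z_s^{2-\eta}$.

Consider the martingale $\bar N:=N/m$, whose mean is $N_0/m$. The function
$(x,z)\mapsto x^{\eta-1}z^{2-\eta}$ is convex. Therefore It\^o's formula,
\eqref{N}, and Jensen's inequality yield
\[
 \E\bar N_t^{1+\eta}\ge c_3\int_0^t\E\left(\bar N_s^{\eta-1}Z_s^{2-\eta}\right)\d s
 \ge c_3\left(\frac{tN_0}{m}\right)^{\eta-1}\left(\frac{c_1}{m}\right)^{2-\eta}
 =\frac{c_4}{m}.
\]
With $\delta:=\eta/(q-1)$, H\"older's inequality gives
$\E\bar N_t^{1+\eta}\le(N_0/m)^{1-\delta}(\E\bar N_t^q)^\delta$. Hence
$\E\bar N_t^q\ge c_5/m$, which implies the lower bound.
\end{proof}

\section{An irregular non-linearity}\label{sec:ex}

Definition \eqref{Lambda} and the bounds \eqref{Sigma} make sense for every
bounded, positive, continuous $g$. We conclude by showing that the condition
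$g'/g\to0$ cannot be removed from Theorem \ref{th:main}.

\begin{theorem}\label{th:ex}
Consider the Neumann problem with $u_0\equiv1$ and $q=2$. There exist a Lipschitz
function $\sigma$, with $0<\sigma(z)\le z$ for $z>0$, and a sequence
$\lambda_n\to\infty$ such that
\[
 \log\Mo_1(\lambda_n)\ge\lambda_n^4/10\qquad\text{and}\qquad
 \Lambda(2\lambda_n^4)\le\log\lambda_n ,
\]
where $\Lambda$ is computed from $g(h):=\e^{-h}\sigma(\e^h)$.
\end{theorem}

The proof needs a crude bound on the cost of lifting the whole solution.

\begin{lemma}\label{lem:lift}
Suppose that $\sigma$ is $2$-Lipschitz, $u_0\ge z>0$, and $\sigma(z)>0$. Then, for
the Neumann problem,
\[
 \P\left\{\min_xu_{\lambda^{-5}}(x)\ge z+\tfrac13\sigma(z)\right\}
 \ge\e^{-C\lambda^3}\qquad(\lambda\ge C),
\]
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
We may assume that $u_0\equiv z$. Put $D:=(u-z)/\sigma(z)$ and
$f(y):=\sigma(z+\sigma(z)y)/\sigma(z)$, so that $f$ is $2$-Lipschitz and
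$f(0)=1$. Let $\mathrm Q$ be the measure under which $\tilde\xi:=\xi-\lambda^4$
is white noise up to time $\lambda^{-5}$. Its entropy relative to $\P$ is
$L\lambda^3/2$, and
\[
 \partial_tD=\partial_x^2D+\lambda^5f(D)+\lambda f(D)\tilde\xi .
\]
Up to time $\lambda^{-5}$, the $\mathrm Q$-moments of $D$ are bounded uniformly.
By Kolmogorov's criterion, the supremum of the stochastic convolution is at most
$\lambda^{-1/4+o(1)}$ in $L^2(\mathrm Q)$. Let $y'=f(y)$ and $y(0)=0$. Gronwall's
lemma shows that $\sup_x|D_{\lambda^{-5}}(x)-y(1)|\to0$ in
$\mathrm Q$-probability, uniformly in $f$. Since $y(1)\ge(1-\e^{-2})/2>1/3$, our
event has $\mathrm Q$-probability at least $1/2$ for large $\lambda$. The entropy
inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $\sigma_0(z):=z$ and $y_0:=1$. At stage $n$ we choose $y_n\ge4y_{n-1}$, then
$\lambda_n\ge2y_n$, and set
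\[
 \sigma_n(z):=\min\left\{\sigma_{n-1}(z),\ \lambda_n^{-13}+2|z-y_n|\right\}.
\]
This function is $2$-Lipschitz, and it differs from $\sigma_{n-1}$ only on
$(y_n/2,2y_n)$. We let $\sigma:=\lim_n\sigma_n$.

Consider \eqref{SHE} with coefficient $\sigma_n$ and $\lambda=\lambda_n$. Each
step $z\mapsto z+\sigma_n(z)/3$ increases $\int_1^z\d y/\sigma_n(y)$ by at least
$1/5$. Hence $C_n\log\lambda$ steps lead from $1$ past $3y_n$, where $C_n$ does
not depend on $\lambda$. By Lemma \ref{lem:lift}, $u\ge3y_n$ everywhere at a
non-random time of size $o(1)$, with probability at least
$\exp\{-CC_n\lambda^3\log\lambda\}$.

Now start afresh from the constant $3y_n$. Since $\sigma_n(z)^2\ge z^2-4y_n^2$,
the Walsh isometry shows that $R(s):=\inf_x\E u_s(x)^2-4y_n^2$ satisfies
\[
 R(s)\ge1+\lambda^2\int_0^s\frac{R(r)}{\sqrt{8\pi(s-r)}}\,\d r .
\]
By iteration, $R(s)\ge\e^{\lambda^4s/8}$. Therefore
$\log\Mo_1(\lambda_n)\ge\lambda_n^4/9$ for the coefficient $\sigma_n$, provided
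that $\lambda_n$ is large. The solutions for $\sigma$ and $\sigma_n$ agree until
their maximum reaches $y_{n+1}/2$. By monotone convergence, the first claim holds
once $y_{n+1}$ is chosen large enough.

If $H\ge\log(2y_n)$, then $\Sigma(H)\ge\max\{H,\lambda_n^{13/3}/C\}$. By
\eqref{Sigma}, $I_{2\lambda_n^4}(H)\ge\lambda_n^{1/6}H/C\ge2H$ when $\lambda_n$
is large. Such $H$ do not contribute to \eqref{Lambda}, and so
$\Lambda(2\lambda_n^4)\le\log(2y_n)\le\log\lambda_n$.
\end{proof}

\end{document}
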